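# Optimal Quantum Simulation of Resonant Transitions for Finding Many Eigenvalues and Eigenstates of a Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal cost of estimating a ground-state energy on a quantum computer is known, but spectroscopy requires many levels at once. We give an algorithm that locates, to accuracy $\epsilon$, every level in a given energy range whose transition strength is at least $p$. If the range holds at most $K$ levels and the allowed failure probability is $\delta$, the total evolution time is $O\big((\sqrt K+\log(1/\delta))/(\epsilon\sqrt p)\big)$. No spectral gap is assumed, and the wanted levels need not dominate the initial state. A matching lower bound shows that the cost is optimal in all four parameters simultaneously. The algorithm also prepares all the corresponding eigenstates that are resolved at this accuracy. As a special case, the whole spectrum of a $d$-dimensional system is obtained in time $O(d/\epsilon)$.

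---

Interpreting a molecular spectrum requires many excited levels, most of which are only weakly connected to any state that is easy to prepare. Classical diagonalization becomes impractical as the molecule grows. A quantum computer can simulate the dynamics efficiently, so the question is how much simulated time is needed to extract the levels.

The resonant-transition algorithm [1] reads the levels from the response of a probe whose frequency is scanned. Li *et al.* [2] demonstrated it for an effective water Hamiltonian and estimated its cost as $O(1/\epsilon^2)$ runs of duration $O(1/\epsilon)$. Later methods reach the Heisenberg scaling $1/\epsilon$. For levels of strength $p$ that dominate the rest of the spectrum, Gaussian-filtered search takes time $\tilde O(1/(p^2\epsilon))$ [3], where the tilde hides logarithms. Huang, Bakó and Koczor [4] reduced this to $\tilde O(1/(p\epsilon))$ with multidimensional amplitude estimation [5]. Square-root savings in the overlap and in the number of levels come from placing quantum search around phase estimation, as Gao, Ji and Wang [6] did for the $k$ lowest energies, but this route loses logarithmic factors to error reduction. For the ground level alone, such factors have recently been removed. Jeffery and Witteveen [7] achieved $O(\log(1/\delta)/(\epsilon\sqrt p))$, Somma and de Wolf [8] proved this optimal, and optimal ground-state preparation followed [9–11].

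Here we determine the cost of the many-level problem up to a constant factor. Compared with $1/(p\epsilon)$, it is smaller by a factor $1/\sqrt{Kp}$, and there are no hidden logarithms. Compared with the single-level optimum, the number of levels enters *additively*: for $K\le\log^2(1/\delta)$, finding $K$ levels costs the same order of time as finding the ground level. The work is theoretical, and no experiment or numerical simulation is reported.

Let $H$ act on $n$ qubits, with $\|H\|\le1$. As in Ref. [2], a unitary transition operator $B$ acts on a reference state, giving
$$|\psi\rangle=B|0\cdots0\rangle=\sum_j\sqrt{p_j}\,|E_j\rangle .$$
The $E_j$ are the distinct eigenvalues of $H$, and $p_j$ is the *strength* of level $j$. We may apply controlled $B^{\pm1}$ and controlled evolutions $e^{-iHt}$ with $t$ of either sign. The cost $T$ is the worst-case sum of all durations $|t|$.

Fix an energy interval $\mathcal I$, numbers $p,\epsilon\in(0,1]$, and $\delta\le1/3$. Call a level *bright* if $E_j\in\mathcal I$ and $p_j\ge p$. Call a list of numbers *valid* if every bright level is within $\epsilon$ of an entry and every entry is within $\epsilon$ of an eigenvalue. We are given a number $K\ge1$ such that
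$$\sum_{j:\ \mathrm{dist}(E_j,\mathcal I)\le2\epsilon}\min\{1,p_j/p\}\le K. \tag{1}$$
Any bound on the number of levels in the sum will do, but weak levels count only fractionally. The sum never exceeds $1/p$, so we take $K\le1/p$.

**Theorem 1.** *A valid list can be found with probability at least $1-\delta$ in total evolution time*
$$T=O\!\left(\frac{\sqrt K+\log(1/\delta)}{\epsilon\sqrt p}\right). \tag{2}$$
*After a successful run, a second circuit prepares, to trace distance $\delta$, a product state with one factor for each entry. Each factor contains only eigenstates within $\epsilon$ of its entry. In particular, every bright level at distance at least $2\epsilon$ from the other levels appears as a factor $|E_j\rangle$. For any fixed $s>1$, the second circuit takes time (2) plus $O(\log^s(1/\delta)/\epsilon)$.*

*In both parts, the number of uses of $B^{\pm1}$ is of order $\epsilon$ times the stated time. The number of other gates is polynomial in $n$, $1/p$, $1/\epsilon$ and $\log(1/\delta)$.*

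By the choice of $s$, the extra term is absorbed in Eq. (2) whenever $\log(1/\delta)$ is bounded by a fixed power of $1/p$. Below, $C$ and $c$ denote positive constants that depend at most on $s$ and may change from line to line.

The idea is to give the probe many channels and a line shape with no tails. Let $M$ be the power of two with $2\pi/\epsilon\le M<4\pi/\epsilon$. The probe has a state $|\mathrm{ref}\rangle$ and $M$ channel states $|b\rangle$, with frequencies $\omega_b=2\pi b/M\in[-\pi,\pi)$. The Supplementary Material constructs smooth $2\pi$-periodic line shapes $f_b$ with $\sum_bf_b(E)^2=1$. At most two of them are nonzero at any energy, and on $[-1,1]$ the function $f_b(E)$ vanishes unless $|E-\omega_b|<\epsilon$.

Put $|v(E)\rangle=\sum_bf_b(E)|b\rangle$. The *ideal transition* $G$ is the unitary that acts on the probe as
$$G(E)=1-\big(|\mathrm{ref}\rangle-|v(E)\rangle\big)\big(\langle\mathrm{ref}|-\langle v(E)|\big) \tag{3}$$
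when the system has energy $E$. It exchanges $|\mathrm{ref}\rangle$ and $|v(E)\rangle$, so it never excites an off-resonant channel.

A *call* will mean one use, possibly controlled, of $G$, $B$ or $B^\dagger$. Approximating each $G$ separately would introduce a logarithmic overhead. Our first lemma avoids this by implementing all the calls together.

**Lemma 1.** *Fix $s>1$. The line shapes can be chosen so that any computation with at most $Q$ calls is reproduced to trace distance $\delta$ in evolution time $O\big((Q+\log^s(1/\delta))/\epsilon\big)$, with $O(Q+\log^s(1/\delta))$ uses of $B^{\pm1}$.*

The algorithm has four steps, which we analyze in terms of calls.

(i) *Excitation of the probe.* Two calls prepare
$$|\Psi\rangle=G|\mathrm{ref}\rangle|\psi\rangle=\sum_b\sqrt{q_b}\,|b\rangle|\phi_b\rangle,\qquad q_b=\sum_jp_jf_b(E_j)^2,$$
where $|\phi_b\rangle$ is the normalization of $f_b(H)|\psi\rangle$. Let $S_0$ be the set of channels within $\epsilon$ of $\mathcal I$. Each level feeds at most two channels, so Eq. (1) gives
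$$\sum_{b\in S_0}\min\{q_b,h\}\le2Kh\qquad\text{for all }h\ge p. \tag{4}$$

Call a set $\mathcal L\subseteq S_0$ *good* if it contains every channel of $S_0$ with $q_b\ge p/2$ and none with $q_b<p/4$. A bright level puts at least half its strength into one channel, so the frequencies of a good set form a valid list. By Eq. (4), a good set has at most $8K$ elements.

(ii) *Simultaneous readout of the channels.* Sampling channels until all the strong ones have appeared would cost a logarithm of $K$. Instead we attach a pointer to each channel and displace all the pointers at once.

**Lemma 2.** *Let $\Lambda\ge2$ be an integer. Let $S$ be a known set of channels with $q_b\le h$ for all $b\in S$ and $\sum_{b\in S}q_b\le\Lambda^2h$. Then $O(\Lambda/\sqrt h+\Lambda\log\Lambda)$ calls estimate all these $q_b$ to within $h/8$, with total failure probability at most $Ce^{-\Lambda}$.*

(iii) *Determination of the spectrum.* Start with $S=S_0$ and $\mathcal L=\emptyset$. For $i=\lceil\log_2(1/p)\rceil,\dots,1,0$, apply Lemma 2 with
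$$h_i=2^ip,\qquad\Lambda_i=\lceil C_0\sqrt K\rceil+i,$$
and move every channel whose estimate is at least $3h_i/8$ from $S$ to $\mathcal L$.

If the estimates are accurate, the channels moved have $q_b\ge h_i/4$, and those left have $q_b<h_i/2$. Together with Eq. (4), this supplies the hypotheses of the next stage, and the final $\mathcal L$ is good. For a large enough constant $C_0$, the failure probabilities sum to at most $e^{-\sqrt K}/8$. Since $K\le1/p$, the number of calls is
$$\sum_iO\!\left(\frac{\Lambda_i}{\sqrt{2^ip}}+\Lambda_i\log\Lambda_i\right)=O\!\left(\sqrt{K/p}+\sqrt K\log^3\frac2p\right)=O\big(\sqrt{K/p}\big).$$

We may assume $s\le2$. Implement this scan by Lemma 1 with error $e^{-\sqrt K}/8$. The additive term is then $O(K)$, which is $O(\sqrt{K/p})$. One scan therefore takes time $O(\sqrt{K/p}/\epsilon)$ and fails with probability $\beta\le e^{-\sqrt K}/4$.

Run an odd number $r$ of scans and keep the channels reported by a majority. The result is good if most scans succeed, so it fails with probability at most $2^r\beta^{r/2}\le e^{-r\sqrt K/2}$. Taking $r=O(1+\log(1/\delta)/\sqrt K)$ proves Eq. (2).

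(iv) *Collection of the eigenstates.* Suppose that $k$ channels of a good set remain to be collected. Append a qubit in the state $|+\rangle$ to $|\Psi\rangle$. Mark the components in which this qubit is $1$ and the channel is one of the remaining $k$. The marked weight $\sin^2\theta$ lies in $[kp/8,1/2]$, so $\sin2\theta\ge\sqrt{kp}/2$.

Apply a uniformly random number of Grover iterations below $m_k=\lceil2/\sqrt{kp}\rceil$, and measure the qubit and the probe. As in Ref. [12], a marked outcome occurs with probability
$$\frac12-\frac{\sin4m_k\theta}{4m_k\sin2\theta}\ge\frac14 .$$
The system is then exactly in the state $|\phi_b\rangle$ of the observed channel, and we store it.

Conditioned on the past, the number $a_k$ of attempts satisfies $\mathbb E\,e^{\mu a_k}\le(4e^{-\mu}-3)^{-1}\le e^{8\mu}$ for $0\le\mu\le1/8$. Taking $\mu=m_k/(8m_1)$ and using Markov's inequality, we find that with probability at least $1-\delta/2$,
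$$\sum_km_ka_k\le8\sum_{k\le|\mathcal L|}m_k+8m_1\log\frac2\delta=O\!\left(\frac{\sqrt K+\log(1/\delta)}{\sqrt p}\right).$$
We stop at this budget and apply Lemma 1 with error $\delta/2$. This completes the proof of Theorem 1.

We now turn to the question of whether the scaling can be improved.

**Theorem 2.** *There is a constant $c>0$ with the following property. Let $2\le K\le c\min\{1/p,1/\epsilon\}$, $\delta\le1/3$ and $\mathcal I=[-1,1]$. Any algorithm that returns a valid list with probability at least $1-\delta$, for systems of arbitrary size, needs*
$$T\ge c\,\frac{\sqrt K+\log(1/\delta)}{\epsilon\sqrt p}.$$
*This holds even if $|\psi\rangle$ is known and $H$ is diagonal, with at most $K$ distinct eigenvalues separated by at least $3\epsilon$.*

The upper limit on $K$ is natural. Our algorithm uses $K$ only through Eq. (4), which also holds with $K=M=O(1/\epsilon)$, so the cost stops growing there. Theorem 2 also covers continuous driving of any strength, which is a limit of Trotter circuits. Increasing the probe coupling in the scheme of Ref. [2] therefore cannot in general compensate for a weak transition.

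For a system of dimension $d$, take $|\psi\rangle$ to be maximally entangled with an idle copy. Every level then has strength at least $1/d$. All distinct eigenvalues are thus found, with bounded error and no trial state, in time
$$\Theta\!\left(\frac{\sqrt{d\,\min\{d,1/\epsilon\}}}{\epsilon}\right).$$
The lower bound holds for large $d$ and small $\epsilon$, because the instances that give the $\sqrt K$ term have dimension at most $1/p$. Our circuits use only integer evolution times, so the upper bound also applies to the eigenphases of a unitary. This removes the factor $\log^2d$ from the $O(d\log^2d/\epsilon)$ spectrum estimator of Ref. [13], although that estimator works with weaker, uncontrolled access.

In summary, resonant transitions with a tail-free line shape find all bright levels at a cost that is optimal in the number of levels, their strength, the accuracy and the confidence. They also deliver the resolved eigenstates. The optimality concerns total evolution time. Our circuits need backward evolution, long coherence and polynomially many ancillas, so the methods of Refs. [2,3] remain better suited to small devices.

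# Supplementary Material

## The line shape of the probe

We use Ingham's construction [14]. Given summable widths $\ell_j>0$, let $\rho$ be the density of a sum of independent variables, the $j$th uniform on $[-\ell_j,\ell_j]$. It vanishes outside $[-\sum_j\ell_j,\sum_j\ell_j]$. Its Fourier transform satisfies $\hat\rho(0)=1$ and
$$|\hat\rho(\xi)|=\prod_j\left|\frac{\sin\ell_j\xi}{\ell_j\xi}\right|\le\exp\big(-\#\{j:\ell_j|\xi|\ge e\}\big). \tag{S1}$$

Put $\gamma=1/s$, and take $\ell_j\propto j^{-s}$ with sum $1/2$. Then $|\hat\rho(\xi)|\le Ce^{-c|\xi|^\gamma}$. Let $\varphi$ be the convolution of $\rho$ with the indicator of $[-1/2,1/2]$. It vanishes for $|x|\ge1$, and $\varphi(x)+\varphi(x-1)=1$ on $[0,1]$. As in the construction of Meyer wavelets, set
$$f=\sin(\pi\varphi/2),\qquad f_b(E)=\sum_{k\in\mathbb Z}f\!\left(\frac{ME}{2\pi}-b-kM\right).$$
Since $f(x)^2+f(x-1)^2=1$ on $[0,1]$, these functions have the properties stated in the main text.

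The weight $w(\xi)=e^{c|\xi|^\gamma}$ is submultiplicative. For small $c$, both $\|w\hat\varphi\|_\infty$ and $\|w\hat\varphi\|_1$ are finite, and
$$\|w\,\widehat{\varphi^k}\|_\infty\le\|w\hat\varphi\|_\infty\|w\hat\varphi\|_1^{k-1}.$$
Summing the sine series gives $|\hat f(\xi)|\le Ce^{-c|\xi|^\gamma}$.

The Fourier series of $f_b$ is $M^{-1}\sum_{t\in\mathbb Z}\hat f(2\pi t/M)e^{it(E-\omega_b)}$. Write $t=r+mM$ with $0\le r<M$, and introduce the orthonormal states $|\tilde r\rangle=M^{-1/2}\sum_be^{-ir\omega_b}|b\rangle$. Then
$$|v(E)\rangle=D(E)\sum_me^{imME}|u_m\rangle,$$
where
$$D(E)=|\mathrm{ref}\rangle\langle\mathrm{ref}|+\sum_re^{irE}|\tilde r\rangle\langle\tilde r|,\qquad|u_m\rangle=\frac1{\sqrt M}\sum_r\hat f\big(2\pi(m+r/M)\big)|\tilde r\rangle .$$
Thus $\|u_m\|\le Ce^{-c|m|^\gamma}$. Substituting in Eq. (3) and using submultiplicativity again, we obtain
$$G=D(H)\,\tilde G\,D(H)^\dagger,\qquad\tilde G=\sum_mG_m\otimes e^{imMH},\qquad\|G_m\|\le Ce^{-c|m|^\gamma}. \tag{S2}$$
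Here $\tilde G$ is unitary, the $G_m$ are known matrices on the probe, and the constants do not depend on $M$.

## The implementation of many transitions

Let $U$ be the gate that applies one of $B$, $B^\dagger$ or $e^{irH}$ with integer $|r|\le M$, as specified by a selector register. It costs time $O(1/\epsilon)$ and two uses of $B^{\pm1}$, and so does $U^\dagger$. Its controlled version is $1-P+PU$, where $P$ projects a control qubit onto $|1\rangle$. To a circuit with known gates $V_j$ we associate the polynomial
$$\mathcal C(z)=V_J(1-P+zPU)V_{J-1}\cdots V_1(1-P+zPU)V_0=\sum_\nu\mathcal C_\nu z^\nu .$$
The circuit itself is $\mathcal C(1)$. Let $F(z)=\sum_\nu F_\nu z^\nu$ be the block of $\mathcal C(z)$ in which the ancillas begin and end in $|0\rangle$.

The next lemma is a form of the conversion of transducers into circuits [15]. High-precision conversions were developed in Refs. [11,16], and the use of growth bounds in $z$ with a Toeplitz lift is due to Low [11]. We include a proof of the version we need.

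**Lemma 3.** *Let $y,\kappa>0$ and $0<\eta<1$. Suppose that $\|F(z)\|\le e^{\kappa y}$ on $|z|=e^y$, and that $\|F(1)-W\|\le\eta$ for a unitary $W$. Then $W$ can be implemented with norm error $O(\sqrt\eta)$ by $12N$ uses of controlled $U^{\pm1}$, where $N=\lceil\kappa+y^{-1}\log(1/\eta)\rceil$.*

*Proof.* Add a counter with states $|t\rangle$ for $0\le t<4N$, and waiting states $|\mathrm w_j\rangle$ for $1\le j\le J$. Perform the following round for $t=0,\dots,4N-1$.

1. Apply $V_0$ if the counter is $|t\rangle$.
2. For $j=1,\dots,J$, exchange $|t\rangle$ and $|\mathrm w_j\rangle$ on the range of $P$, and then apply $V_j$ if the counter is $|t\rangle$.
3. Apply $U$ once, controlled on the counter being in a waiting state.

Suppose the waiting states are initially empty. Let $x_{j,t}$ be the component at $|t\rangle$ just after $V_j$ in round $t$, with $x_{j,-1}=0$. Then
$$x_{j,t}=V_j\big[(1-P)x_{j-1,t}+PUx_{j-1,t-1}\big].$$
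Taking generating functions in $t$ shows that the rounds map $|t'\rangle$ to $|t\rangle$ with operator amplitude $\mathcal C_{t-t'}$.

Start the counter in the uniform superposition over $0\le t<4N$, and project it onto the uniform superposition over $3N\le t<4N$. The resulting block is $\frac12\langle F\rangle$, where
$$\langle F\rangle=\frac1N\sum_{t=3N}^{4N-1}\sum_{\nu\le t}F_\nu .$$
This is four times the Fejér mean of order $4N$ minus three times that of order $3N$, so $\|\langle F\rangle\|\le7\max_{|z|=1}\|F(z)\|$. On polynomials of degree at most $3N$, the mean equals the value at $z=1$.

Put $r=e^{-y}$ and $F^*(z)=\sum_{\nu<N}(1-r^{2(N-\nu)})F_\nu z^\nu$. Let $\mathcal P_r(\vartheta)=\sum_kr^{|k|}e^{ik\vartheta}\ge0$ be the Poisson kernel. Comparing coefficients gives the classical identity
$$F(z)-F^*(z)=r^N\int_0^{2\pi}F(ze^{i\vartheta}/r)\,e^{-iN\vartheta}\,\mathcal P_r(\vartheta)\,\frac{d\vartheta}{2\pi}.$$
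On $|z|=1$ its norm is at most $e^{(\kappa-N)y}\le\eta$. Hence $\|\langle F\rangle-F(1)\|\le8\eta$.

We now have a block $X=W/2+O(\eta)$ at the cost of $4N$ uses of $U$. One round of oblivious amplitude amplification [17] triples this cost and gives the block $3X-4XX^\dagger X=W+O(\eta)$. By unitarity, the amplitude outside the block is $O(\sqrt\eta)$. ∎

*Proof of Lemma 1.* Defer all measurements, so that the computation is a unitary $W$ with $Q$ controlled calls. Put $\eta=c\delta^2$. Truncate Eq. (S2) to $|m|\le m_0=\lceil C\log^s(Q/\eta)\rceil$. This changes $\tilde G$ by at most a small constant times $\eta/Q$.

We first build a circuit for one call. Take weights $w_m=Ce^{-c|m|^\gamma}\ge\|G_m\|$. Increase $w_0$ until $\lambda=\sum_{|m|\le m_0}w_m$ equals $1/\sin(\pi/(4k+2))$ for some integer $k=O(1)$. Let $Y_m$ be a unitary on the probe and one extra qubit whose $|0\rangle$ block is $G_m/w_m$. Define
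$$\mathcal S=\sum_m|m\rangle\langle m|\otimes Y_m\otimes e^{imMH},\qquad|\chi\rangle=\sum_m\sqrt{w_m/\lambda}\,|m\rangle|0\rangle,\qquad R=1-2|\chi\rangle\langle\chi|.$$
We implement $\mathcal S^{\pm1}$ with $m_0$ controlled uses of $U$, of which the $l$th is active exactly when $|m|\ge l$.

The block $X=\langle\chi|\mathcal S|\chi\rangle$ is the truncation of $\tilde G/\lambda$. The $|\chi\rangle$ block of the amplification sequence $(-\mathcal SR\mathcal S^\dagger R)^k\mathcal S$ is a fixed polynomial in $X$ and $X^\dagger$, which sends each singular value $\sin\theta$ to $\sin(2k+1)\theta$. At $X=\tilde G/\lambda$ this polynomial equals $\tilde G$. Conjugating by $D(H)$, which takes two more uses of $U$, gives a circuit whose block $A(z)=\sum_\nu A_\nu z^\nu$ satisfies $\|A(1)-G\|\le\eta/Q$.

Next we bound the growth of $A(z)$. Each $\mathcal S^{\pm1}$ carries a factor $z^{|m|}$. Expand every $R$ as $1-2|\chi\rangle\langle\chi|$. Apart from the factors $zD(H)^{\pm1}$, this writes $A(z)$ as a fixed linear combination of products of at most $2k+1$ factors of the form
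$$\sum_m\frac{w_m}\lambda\,z^{l|m|}X_m,\qquad l\le2k+1,\quad\|X_m\|\le1 .$$
Therefore $A$ has degree at most some $d_0=O(m_0)$. By submultiplicativity, there is a constant $c_1>0$ such that
$$\sum_\nu\|A_\nu\|e^{2c_1\nu^\gamma}\le C .$$

Take $y=c_1d_0^{\gamma-1}$. For $\nu\le d_0$ we have $y\nu\le c_1\nu^\gamma$, and so
$$e^{y\nu}-1\le y\nu e^{y\nu}\le Cy\,e^{2c_1\nu^\gamma}.$$
On the unit circle, $A$ is a block of a unitary. It follows that
$$\|A(e^{y+i\vartheta})\|\le\|A(e^{i\vartheta})\|+\sum_\nu\|A_\nu\|(e^{y\nu}-1)\le1+Cy .$$
The same bound holds for a controlled call, whose block is $1\oplus A(z)$. A call to $B^{\pm1}$ contributes at most $e^y$.

Give each call fresh ancillas. The block $F(z)$ of the whole computation is then the product of these blocks and known unitaries. Hence $\|F(1)-W\|\le\eta$, and $\|F(z)\|\le e^{CQy}$ on $|z|=e^y$. Lemma 3 applies with
$$N=O\big(Q+\log^{s-1}(Q/\eta)\log(1/\eta)\big)=O\big(Q+\log^s(1/\delta)\big).$$
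Each $Y_m$ acts in dimension $O(M)$, and Lemma 3 repeats the known gates $O(N)$ times. The gate overhead is therefore polynomial. ∎

## The readout procedure

The readout uses phase kickback onto many pointers, as in gradient estimation [18] and Ref. [5], and a dyadic splitting like that used in mean estimation [19]. The additional ingredient is a pointer state with very light tails in both conjugate variables. We first show how to apply a single phase.

**Lemma 4.** *Let numbers $\lambda_b\in[0,1]$ be specified by a control register, and put $a=\sum_b\lambda_bq_b$. Given $\tau\in\mathbb R$, $\alpha>0$ and $0<\eta\le1/2$, there is a circuit with*
$$O\big(|\tau|\sqrt\alpha+(1+\alpha^{-1/2})\log(1/\eta)\big)$$
*calls that, whenever $a\le\alpha$, applies the phase $e^{i\tau a}$ and restores its ancillas, up to norm error $\eta$.*

*Proof.* Prepare $|\Psi\rangle$ and raise a flag with amplitude $\sqrt{\lambda_b}$ in channel $b$. The block from the initial state to the raised flag has the single singular value $\sqrt a$.

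We use the following case of Corollary 66 of Ref. [20]. Let $g(x)=\sum_lg_lx^l$ satisfy $\sum_l|g_l|(2r)^l\le\beta$, with $0<r\le1$, and let $\eta'\le1/(2\beta)$. Then some polynomial of degree $O(r^{-1}\log(\beta/\eta'))$ is within $\eta'$ of $g$ on $[-r,r]$ and is bounded on $[-1,1]$ by $\eta'+\max_{|x|\le3r/2}|g(x)|$.

Apply this with $g(x)=e^{i\tau x^2}$, $r=\min\{1,\sqrt\alpha\}$, $\beta=e^{4|\tau|r^2}$ and $\eta'=\min\{c\eta^2,1/(2\beta)\}$. The degree has the claimed order. Take the even part of the polynomial and divide by $1+\eta'$. Its real and imaginary parts are even real polynomials bounded by one. Singular value transformation implements each with a number of calls proportional to its degree [20, Corollary 18]. Their linear combination has block $e^{i\tau a}/2+O(\eta')$, and one round of oblivious amplification finishes the construction. ∎

*Proof of Lemma 2.* Put $y_b=q_b/h\in[0,1]$, so that $\sum_{b\in S}y_b\le\Lambda^2$.

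*The pointers.* Let $\ell=1/40$. In Eq. (S1), use the widths $\ell j^{-2}$ for $j\ge1$ together with $\ell\Lambda^{-1/3}j^{-2/3}$ for $1\le j\le\Lambda$. Their sum is at most $\ell(\pi^2/6+3)<1/8$. Writing $\sigma=\ell|x|/e$, we have
$$|\hat\rho(x)|\le e^2\exp\big(-\sqrt\sigma-\min\{\Lambda,\sigma^{3/2}\Lambda^{-1/2}\}\big). \tag{S3}$$
For each $b\in S$, prepare a pointer in the state proportional to $\sum_{|x_b|\le x_{\max}}\hat\rho(x_b)|x_b\rangle$, with integer $x_b$. The unnormalized vector has norm at least one, since $\hat\rho(0)=1$.

Suppose we could apply the phase $\exp(i\sum_bx_by_b)$ exactly. Fourier transform each pointer and read an angle $\vartheta_b\in(-\pi,\pi]$. Its amplitude is proportional to $\sum_{|x|\le x_{\max}}\hat\rho(x)e^{ix(y_b-\vartheta_b)}$. By Poisson summation, the untruncated series vanishes when $|\vartheta_b-y_b|>1/8$. The probability of such an outcome is therefore at most $\big(\sum_{|x|>x_{\max}}|\hat\rho(x)|\big)^2$. This is below $e^{-\Lambda}/M$ for a suitable $x_{\max}=O((\Lambda+\log M)^2)$. All the estimates $h\vartheta_b$ are then accurate except with probability $e^{-\Lambda}$.

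*The size of the phase.* It remains to approximate the phase on this pointer state. Under its Born distribution the $x_b$ are independent. With $\sigma_b=\ell|x_b|/e$, Eq. (S3) gives
$$\Pr[\sigma_b>t]\le Ce^{-\sqrt t-2t^{3/2}/\sqrt\Lambda}\quad(0\le t\le\Lambda),\qquad\mathbb E\big[|x_b|\mathbf 1_{\sigma_b>\Lambda}\big]\le Ce^{-2\Lambda}. \tag{S4}$$

Let $t$ range over the powers of two with $1\le t<2\Lambda$. Class $1$ consists of the channels with $\sigma_b\le1$, and class $t\ge2$ of those with $t/2<\sigma_b\le t$. Let $Z_t$ be the sum of $y_b$ over class $t$. We claim that, for a large enough constant $C_1$,
$$\Pr[Z_t>n_t]\le e^{-2\Lambda},\qquad n_t=C_1\Lambda^2e^{-\sqrt{t/2}}+(2\Lambda/t)^{3/2}. \tag{S5}$$

For $t=1$ this follows from $Z_1\le\Lambda^2$. For $t\ge2$, put $\mu=t^{3/2}/\sqrt{2\Lambda}$. By Eq. (S4), a channel lies in class $t$ with probability $\pi_t\le Ce^{-\sqrt{t/2}-\mu}$. Using $e^{\mu y}-1\le y(e^\mu-1)$ for $y\in[0,1]$, and $1-e^{-\mu}\le\mu$, we find
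$$\mathbb E\,e^{\mu Z_t}\le\exp\big(\Lambda^2\pi_t(e^\mu-1)\big)\le\exp\big(C\mu\Lambda^2e^{-\sqrt{t/2}}\big).$$
Markov's inequality now gives Eq. (S5), because $\mu(2\Lambda/t)^{3/2}=2\Lambda$.

*The circuit.* Apply Lemma 4 once for each class and each sign of $x_b$, controlled by the pointers. Take $\lambda_b=\sigma_b/t$ for the channels of that class and sign, and $\lambda_b=0$ otherwise. Set
$$\tau=\pm\frac{et}{\ell h},\qquad\alpha=hn_t,\qquad\eta=e^{-\Lambda}.$$
Then $\tau a$ is the sum of $x_by_b$ over those channels, and $a\le\alpha$ whenever $Z_t\le n_t$. The number of calls is
$$\sum_tO\!\left(\frac{t\sqrt{n_t}+\Lambda/\sqrt{n_t}}{\sqrt h}+\Lambda\right).$$
This is $O(\Lambda/\sqrt h+\Lambda\log\Lambda)$, since the sums over powers of two satisfy
$$\sum_tt\sqrt{n_t}\le C\sum_t\big(\Lambda te^{-\sqrt{t/8}}+\Lambda^{3/4}t^{1/4}\big)=O(\Lambda),\qquad\sum_t\frac\Lambda{\sqrt{n_t}}\le\Lambda\sum_t\Big(\frac t{2\Lambda}\Big)^{3/4}=O(\Lambda).$$

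*The error.* The circuit preserves the pointer basis. Its squared norm error is therefore the average of the squared errors for fixed pointer values. There are three contributions.

- Some $Z_t$ exceeds $n_t$ with probability $O(e^{-2\Lambda}\log\Lambda)$.
- Otherwise, the errors from Lemma 4 contribute $O(e^{-2\Lambda}\log^2\Lambda)$.
- Channels outside all classes have $\sigma_b>\Lambda$, and their phase $\Phi$ is omitted. By Eq. (S4), $\mathbb E|e^{i\Phi}-1|^2\le2\,\mathbb E|\Phi|=O(\Lambda^2e^{-2\Lambda})$.

The squared norm error is thus $O(e^{-\Lambda})$. The failure probability is at most twice this quantity plus twice the ideal failure probability, which proves the lemma. There are at most $M$ pointers, each of dimension $2x_{\max}+1$, so the gate count is polynomial. ∎

## The optimality of the algorithm

We prove Theorem 2 by treating its two terms separately. Write the algorithm as a sequence of input-independent unitaries and controlled evolutions of durations $t_l$, with $\sum_l|t_l|=T$, followed by a measurement. Adaptive durations are covered, up to a constant factor in $T$, by slicing the evolution into short controlled steps.

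*The dependence on $K$.* We use the adversary method [21], applied to a single level in Ref. [22]. Take $k=\lfloor K/2\rfloor$ blocks, each with $m=\lfloor1/(kp)\rfloor\ge2$ basis states, and let $|\psi\rangle$ be uniform over these $km$ states. Each has weight at least $p$. The states of block $\beta=0,\dots,k-1$ have energy $6\epsilon\beta$, except for at most one marked state, which has energy $6\epsilon\beta+3\epsilon$. Any unused basis states have energy zero.

For small $c$, these Hamiltonians satisfy all the promises. A valid list has an entry within $\epsilon$ of $6\epsilon\beta+3\epsilon$ exactly when block $\beta$ contains a mark.

Let $\mu$ be the distribution on markings in which each block independently has no mark with probability $1/2$, and otherwise has a uniformly random one. Consider the pairs $(x,x')$ in which $x'$ adds a mark to an unmarked block of $x$. For these, $\mu_{x'}=\mu_x/m$. With $|\Phi_x\rangle$ the current state of the algorithm, define
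$$\mathcal W=\sum_{(x,x')}\sqrt{\mu_x\mu_{x'}}\,|\langle\Phi_x|\Phi_{x'}\rangle| .$$
Initially $\mathcal W=k\sqrt m/2$. At the end, each pair is distinguished with error at most $1/3$, so each overlap is at most $2\sqrt2/3$.

Let $P_i$ project the evolving register onto basis state $i$. If $x$ and $x'$ differ at $i$, an evolution of duration $t$ changes their overlap by at most $3\epsilon|t|\,\|P_i\Phi_x\|\,\|P_i\Phi_{x'}\|$. Each marking belongs to at most one pair that differs at a given $i$. By the arithmetic–geometric mean inequality, $\mathcal W$ changes by at most
$$\frac{3\epsilon|t|}2\sum_x\mu_x\sum_i\|P_i\Phi_x\|^2\le\frac{3\epsilon|t|}2 .$$
Hence $T=\Omega(k\sqrt m/\epsilon)=\Omega(\sqrt{K/p}/\epsilon)$.

*The dependence on $\delta$.* This term is the analogue of the bound of Somma and de Wolf [8]. We give a short proof for our task by the polynomial method [23]. We may assume $\delta\le1/100$, since otherwise the first bound suffices.

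Let $H=3\epsilon\,\mathrm{diag}(x)$ with $x\in\{0,1\}^d$, and let $|\psi\rangle$ be uniform. Let $\mathcal R(x)$ be the probability that no entry of the list is within $\epsilon$ of $3\epsilon$. Then $\mathcal R(0)\ge1-\delta$, while $\mathcal R(x)\le\delta$ whenever $x$ has at least $pd$ ones.

Each controlled evolution equals $1+\Delta_l(x)$, where $\Delta_l$ is linear in $x$ and has norm at most $3\epsilon|t_l|$. Expand the bra and the ket in $\mathcal R$. The terms of order $j$ in the $\Delta_l$ form a polynomial of degree at most $j$, bounded on $\{0,1\}^d$ by $(6\epsilon T)^j/j!$. Dropping all orders above
$$D=\big\lceil\max\{12e\,\epsilon T,\ \log_2(1/\delta)\}\big\rceil$$
therefore changes $\mathcal R$ by at most $\sum_{j>D}2^{-j}\le\delta$.

Average the truncated polynomial over independent bits of mean $a$. This gives a real polynomial $g(a)$ of degree at most $D$ with $g(0)\ge1-2\delta$. For $d\ge Cp^{-1}\log(1/\delta)$, the Chernoff bound gives $|g(a)|\le3\delta$ on $[2p,1]$. The extremal property of the Chebyshev polynomial $T_D$ then yields
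$$1-2\delta\le3\delta\,T_D\!\left(\frac{1+2p}{1-2p}\right)\le3\delta\,e^{CD\sqrt p}.$$
Thus $D=\Omega(\log(1/\delta)/\sqrt p)$. The hypothesis of the theorem makes $p$ smaller than any prescribed constant, so we may assume that this lower bound exceeds $2\lceil\log_2(1/\delta)\rceil$. The maximum defining $D$ is then attained by its first argument, and
$$T=\Omega\!\left(\frac{\log(1/\delta)}{\epsilon\sqrt p}\right).$$
The larger of the two lower bounds is at least half their sum, which proves Theorem 2. ∎
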